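\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EE}{\mathbf{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cinf}{\mathbf{C}_\infty}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathtt{e}}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\dist}{dist}

\title[Short proofs for the random walk in random potential]{Short proofs of the quenched limit theorems for the random walk in random potential}
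\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Mourrat's theorems on the simple random walk in an i.i.d.\ potential with values in $[0,+\infty]$: the sharp conditions for the existence of the point-to-point Lyapunov exponent and for the shape theorem, the existence of the point-to-hyperplane exponent, and the quenched large deviation principle. We introduce no modified travel cost and no renormalization scheme. The cost is first determined on an infinite cluster where the potential is bounded. The other sites are handled by a first-exit argument for the lower bound, and by moving along a coordinate axis for the upper bound. The only quantitative input from percolation is the linear bound on the chemical distance, which we prove directly when the potential is finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
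\label{s:intro}

Fix $d \ge 2$. Under $\PP_x$, with expectation $\EE_x$, the process $(S_n)_{n \in \N}$ is a simple random walk on $\Z^d$ issued from $x$. Under $\P$, with expectation $\E$, the \emph{potential} $(V(x))_{x \in \Z^d}$ is an i.i.d.\ family of $[0,+\infty]$-valued random variables that are not almost surely zero. Our standing assumption is
\begin{itemize}
\item[(H)] $\P[V(0) < +\infty]$ exceeds the threshold $p_c$ for site percolation on $\Z^d$.
\end{itemize}
The sites of finite potential then have a unique infinite cluster $\Cinf$. For $\Lambda \subset \R^d$, let $H_\Lambda = \inf\{n \ge 0 : S_n \in \Lambda\}$, and set
$$
W_n = \exp\Big( -\sum_{k=0}^{n-1} V(S_k) \Big), \qquad W_\infty = 0, \qquad a(x,\Lambda) = -\log \EE_x[W_{H_\Lambda}].
$$
We call $a(x,\Lambda)$ the \emph{cost} of going from $x$ to $\Lambda$, and write $H_y$ and $a(x,y)$ when $\Lambda = \{y\}$.

Mourrat \cite{mou} described the large-scale behaviour of this cost in four theorems, all of which we reprove here in full. They involve a deterministic norm $\alpha$ on $\R^d$, the \emph{Lyapunov norm}, which we construct under (H) in Proposition~\ref{p:norm}. The moment conditions bear on $Z(x) = \min_{y \sim x} V(y)$, the smallest potential among the $2d$ neighbours of $x$. Convergence always means convergence to a finite limit.

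\begin{thm}[Point-to-point Lyapunov exponent]
\label{t:point}
For $x \in \Z^d \setminus \{0\}$, the sequence $a(0,nx)/n$ converges
\begin{enumerate}
\item in $L^1$ exactly when $\E[V(0)] < +\infty$;
\item almost surely exactly when $\E[Z(0)] < +\infty$;
\item in probability exactly when $V(0)$ is almost surely finite.
\end{enumerate}
The limit is always $\alpha(x)$. Under the condition in (3), the lower limit of the sequence is almost surely $\alpha(x)$.
\end{thm}

The second theorem compares $A_t = \{y \in \Z^d : a(0,y) \le t\}$ with the unit ball $K = \{\alpha \le 1\}$. Let $A_t^\circ = A_t + [0,1)^d$, and let $A_t^{\e}$ be the set of points of $\R^d$ within Euclidean distance $\e$ of $A_t$.

\begin{thm}[Shape theorems]
\label{t:shape}
\leavevmode
\begin{enumerate}
\item The condition $\E[Z(0)^d] < +\infty$ is necessary and sufficient in order that, for every $\eps > 0$, almost surely,
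$$
(1-\eps)K \subset t^{-1} A_t^\circ \subset (1+\eps) K \quad \text{for all large } t.
$$
\item Almost sure finiteness of $V(0)$ is necessary and sufficient in order that $\Leb\big( (t^{-1} A_t^\circ) \,\triangle\, K \big) \to 0$ almost surely.
\item With no assumption beyond (H), almost surely, for every $\eps > 0$,
\begin{equation}
\label{outer}
t^{-1} A_t \subset (1+\eps) K \quad \text{for all large } t.
\end{equation}
If $\e_t \to +\infty$ and $\e_t/t \to 0$, then $\Leb\big( (t^{-1} A_t^{\e_t}) \,\triangle\, K \big) \to 0$ almost surely on the event $0 \in \Cinf$.
\end{enumerate}
\end{thm}

\begin{rem}
Part (3) determines $K$. Our norm therefore coincides with that of \cite{mou}, and does not depend on the choices made in its construction.
\end{rem}

The cost of reaching a half-space is governed by the dual norm $\alpha^*(x) = \sup_{y \in K} x \cdot y$.

\begin{thm}[Point-to-hyperplane Lyapunov exponent]
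\label{t:plane}
For $x \in \R^d \setminus \{0\}$, almost surely on the event $0 \in \Cinf$,
$$
\lim_{t \to +\infty} \frac1t \, a\big(0, \{y : x \cdot y \ge t\}\big) = \frac{1}{\alpha^*(x)}.
$$
\end{thm}

Finally, let $\PP_{n,V}$ be the probability measure with density $W_n/\EE_0[W_n]$ with respect to $\PP_0$. For $\lambda \ge 0$, denote by $a_\lambda$ and $\alpha_\lambda$ the cost and the Lyapunov norm for the potential $\lambda + V$, and set
$$
I(x) = \sup_{\lambda \ge 0} \, (\alpha_\lambda(x) - \lambda).
$$

\begin{thm}[Large deviations]
\label{t:ldp}
Suppose that the support of the law of $V(0)$ contains $0$. Then $I$ is a convex good rate function and, almost surely on the event $0 \in \Cinf$, for all closed $F \subset \R^d$ and all open $O \subset \R^d$,
\begin{align}
\liminf_{n \to +\infty} -\frac1n \log \PP_{n,V}[S_n \in nF] & \ge \inf_F I, \label{ldclosed} \\
\limsup_{n \to +\infty} -\frac1n \log \PP_{n,V}[S_n \in nO] & \le \inf_O I. \label{ldopen}
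\end{align}
\end{thm}

Here is the method. We fix $M$ such that the sites with $V \le M$ have an infinite cluster $\cC$. Between sites of $\cC$, the cost itself can be analysed by subadditivity. The difficulty lies with the other sites: a cheap route to such a site might keep away from $\cC$ altogether. In \cite{mou}, this is excluded by enclosing every site in a shell of good renormalized boxes. We use instead the first of the following three observations.
\begin{enumerate}
\item The cost of leaving a convex set depends only on the potential inside it. The exit site has a fixed positive chance of being joined to $\cC$ on the outside. If cheap exits occurred at arbitrarily large scales, infinitely many of them would thus end in $\cC$, which is impossible.
\item A site can be reached from $\cC$ along any of $2d$ disjoint half-axes. The best of them has a cost as integrable as $Z(0)$. This gives the sharp moment conditions without a second proof of the shape theorem.
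\item The asymptotic cost of a trip with a deadline is a convex function of the deadline. A supporting line of this function gives \eqref{ldopen}.
\end{enumerate}
The two approximate costs of \cite{mou} are then no longer needed. Nor are the renormalization, the stochastic domination and boundary-connectivity theorems, the construction of $2d$ disjoint paths between two sites, or the case analysis in the proof of \eqref{ldopen}.

We rely on Harris' inequality and the uniqueness of the infinite cluster \cite{grim}, on classical ergodic theorems \cite{kre}, and on the Antal--Pisztora bound recalled in Theorem~\ref{t:ap}. This bound, whose known proofs do involve renormalization, is also an input of \cite{mou}. We need to quote it only when $V$ can be infinite. For finite potentials it is replaced by Lemma~\ref{l:detour}, so that Theorem~\ref{t:point} and parts (1--2) of Theorem~\ref{t:shape} do not depend on it.

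\medskip

\noindent \textbf{Related works.} The subject goes back to Sznitman \cite{szn} for Brownian motion. On the lattice, results under stronger moment conditions are due to Zerner \cite{zer} and Flury \cite{flu}; see \cite{jnr} for general steps and stationary potentials. The role of the minimum of $2d$ weights, and the arguments for the necessity of the moment conditions, come from Cox and Durrett \cite{cd}.

The closest earlier simplification is that of Cerf and Th\'eret \cite{ct}, for first-passage percolation. They replace the shells by a projection onto $\cC$, and use estimates on finite clusters and on holes in addition to the Antal--Pisztora bound. For the original passage times, their main theorems give convergence in law and a weak shape theorem. They do not include \eqref{outer}, the sharp moment conditions or a counterpart of Theorem~\ref{t:ldp}.

Several of our ingredients are borrowed. Applying Kingman's theorem along the visits of a ray to the cluster is the method of Garet and Marchand \cite{gm04}; see Kubota \cite{kub} for the walk on a percolation cluster. The way we move the starting point in Proposition~\ref{p:norm} is standard in stochastic homogenization, see for instance \cite{as}. Lemma~\ref{l:detour} is a variant of \cite[Theorem~1.4]{gm07}, and we prove it with Tim\'ar's cycle argument \cite{tim}. Observation (1) combines the inequality known as the Feller--Chung lemma with a familiar device of percolation theory, namely connecting to infinity through an unexplored region. In observation (3), tilting by $\lambda$, concatenating trips and waiting in a clearing are all taken from \cite{szn,zer,mou}; only their arrangement is different.

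\medskip

\noindent \textbf{Organization of the paper.} Section~\ref{s:cluster} gathers the facts we need about $\cC$, and section~\ref{s:norm} constructs $\alpha$. Section~\ref{s:off} carries out observations (1) and (2). Theorems~\ref{t:point}, \ref{t:shape} and~\ref{t:plane} are deduced in sections~\ref{s:point}, \ref{s:shape} and~\ref{s:plane}, and Theorem~\ref{t:ldp} in sections~\ref{s:ldlow} and~\ref{s:ldup}.

\medskip

\noindent \textbf{Notations.} We write $|\cdot|$ for the $\ell^1$ norm, $\dist$ for the associated distance, $B_r = \{y \in \Z^d : |y| \le r\}$, and $\#$ for cardinality. Since $W_n$ is non-increasing in $n$, the strong Markov property gives
\begin{equation}
\label{triangle}
a(x,z) \le a(x,y) + a(y,z).
\end{equation}
Considering the first and the last step of the walk, we also have
\begin{equation}
\label{onestep}
a(x,y) \le V(x) + \log(2d) \ \text{ if } x \sim y, \qquad a(0,y) \ge \max(V(0),Z(y)) \ \text{ if } y \neq 0.
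\end{equation}

\section{The healthy cluster}
\label{s:cluster}

Choose $M < +\infty$ with $\P[V(0) \le M] > p_c$, and let $q = \P[V(0) > M]$. If $V(0)$ is almost surely finite, we take $M$ so large that $q$ is at most the constant $q_d$ of Lemma~\ref{l:detour}. As in \cite{mou}, a site is \emph{healthy} if its potential is at most $M$. Let $\cC \subset \Cinf$ be the infinite cluster of healthy sites, and $\theta = \P[0 \in \cC] > 0$. Let $D(x,y) \in [0,+\infty]$ be the minimal length of a healthy path from $x$ to $y$.

\begin{thm}[Antal--Pisztora]
\label{t:ap}
There is $\rho \ge 1$ such that $\P[\rho|x| < D(0,x) < +\infty]$ decays faster than any power of $|x|$.
\end{thm}

This is \cite[Theorem~1.1]{ap}, which is written for bond percolation and gives exponential decay. For site percolation, the statement above is contained in \cite[Theorem~1.3 and Section~2.1]{drs}. When the potential is finite it follows, with $\rho = 2$, from the next lemma.

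\begin{lem}
\label{l:detour}
There is $q_d > 0$, depending only on $d$, such that the following holds if $q \le q_d$. Let $\pi$ be a deterministic path of length $n = |x| \ge 1$ from $0$ to $x$. With probability at least $1 - e^{-n}$, either $D(0,x) = +\infty$, or some simple healthy path from $0$ to $x$ has fewer than $n/2$ sites outside $\pi$.
\end{lem}

\begin{proof}
A $*$-path is a sequence of sites whose consecutive terms are at $\ell^\infty$ distance at most $1$. Let $U$ be the union of the $*$-paths of unhealthy sites that start on $\pi$, and $m = \lceil n/(2 \cdot 3^d) \rceil$. If $\# U \ge m$, exploring $U$ from $\pi$ produces a set $U'$ of $m$ unhealthy sites such that $\pi \cup U'$ is $*$-connected. This union has at most $3n$ sites. Going around a spanning tree, we see that it is the range of a $*$-path of $6n$ steps from $0$. There are thus at most $3^{6dn} 2^{3n}$ possible sets $U'$, and
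$$
\P[\# U \ge m] \le 3^{6dn} \, 2^{3n} \, q^m \le e^{-n}
$$
provided $q_d$ is small enough.

Suppose that $\# U < m$ and that $\gamma$ is a simple healthy path from $0$ to $x$. View paths as sets of edges, added modulo $2$. Like any lattice loop, $\pi + \gamma$ is a finite sum of boundaries of unit squares. Write this sum as $\sigma + \sigma'$, where $\sigma$ collects the squares having a vertex in $U$, and let
$$
\eta = \pi + \sigma = \gamma + \sigma'.
$$
By the second expression, no edge of $\eta$ has an endpoint in $U$. By the first, every such endpoint is on $\pi$ or within $\ell^\infty$ distance $1$ of $U$. It is therefore healthy, since otherwise it would belong to $U$. The only vertices of odd degree in $\eta$ are $0$ and $x$, so $\eta$ contains a simple path joining them. This path has at most $3^d \, \# U < n/2$ sites outside $\pi$.
\end{proof}

We record three standard facts. First, if $(X(y))_{y \in \Z^d}$ are non-negative and identically distributed, the Borel--Cantelli lemma shows that, almost surely,
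\begin{equation}
\label{bc}
X(nx) = o(n) \ \text{ if } \E[X(0)] < +\infty, \qquad \max_{B_n} X = o(n) \ \text{ if } \E[X(0)^d] < +\infty.
\end{equation}
Second, let $G \subset \Z^d$ be a random set depending on $V$ in a translation-covariant way. For every box $Q \subset \R^d$, the multi-dimensional ergodic theorem gives
\begin{equation}
\label{density}
t^{-d} \, \#(G \cap tQ) \xrightarrow[t \to +\infty]{\text{a.s.}} \P[0 \in G] \Leb(Q).
\end{equation}
Covering the unit ball with small boxes, we deduce that
\begin{equation}
\label{dense}
\sup_{v \in \R^d, \, |v| \le t} \dist(v,G) = o(t) \quad \text{a.s., if } \P[0 \in G] > 0.
\end{equation}
Third, given $x \in \Z^d \setminus \{0\}$, let $k_1 < k_2 < \cdots$ be the positive integers $k$ such that $kx \in \cC$. By Birkhoff's theorem,
\begin{equation}
\label{visits}
k_j/j \to 1/\theta \quad \text{a.s.}
\end{equation}

\begin{lem}
\label{l:axis}
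For $e \sim 0$, let $T_e = \min\{k \ge 1 : ke \in \cC\}$. If $q \le q_d$, then $T_e$ has finite moments of all orders.
\end{lem}

\begin{proof}
Suppose that $T_e = j \ge 2$. Let $i \le 0$ be maximal with $ie \in \cC$, and $n = j-i$. The sites $ie$ and $je$ are joined by healthy paths, none of which meets the segment between them except at its ends. Each of these paths has at least $n - 1 \ge n/2$ sites outside the segment. By Lemma~\ref{l:detour}, $\P[T_e = j] \le \sum_{n \ge j} \exp(-n)$.
\end{proof}

\begin{lem}
\label{l:lip}
There is a translation-covariant field $(R(x))_{x \in \Z^d}$, with finite moments of all orders, such that
$$
D(x,y) \le 3\rho \, \big(|x-y| + R(x) + R(y)\big) \quad \text{for all } x,y \in \cC.
$$
\end{lem}

\begin{proof}
Let $R(x)$ be the least integer $r \ge 1$ such that $D(x,z) \le \rho|z-x|$ whenever $|z-x| \ge r$ and $D(x,z) < +\infty$. Its moments are finite by Theorem~\ref{t:ap} and a union bound. Given $x,y \in \cC$, let $r = |x-y| + R(x) + R(y)$. Being infinite and connected, $\cC$ contains a site $z$ with $|z-x| = r$. Then $R(y) \le |z-y| \le 2r$, so $D(x,z) + D(y,z) \le 3\rho r$.
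\end{proof}

Percolation in half-spaces is a well-known fact, and is a quick consequence of this lemma.

\begin{lem}
\label{l:half}
There is $\kappa > 0$ such that, for every site $y$ and every closed half-space containing $y$, with probability at least $\kappa$, the site $y$ belongs to an infinite connected set of healthy sites of this half-space.
\end{lem}

\begin{proof}
Take $x = (1,\ldots,1)$ in \eqref{visits}. By Lemma~\ref{l:lip} and \eqref{bc}, $D(k_j x, k_{j+1} x) = o(j)$, whereas a path from $k_j x$ needs more than $j$ steps to leave the orthant $\N^d$. Hence $\N^d$ almost surely contains an infinite connected set of healthy sites. Some fixed site belongs to such a set with positive probability, and by Harris' inequality so does the origin. A closed half-space containing $y$ contains one of the $2^d$ orthants with apex $y$, so the lemma follows by symmetry.
\end{proof}

\section{The Lyapunov norm}
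\label{s:norm}

In this section we determine the cost between two sites of $\cC$. To include the origin, let $\cC_0 = \cC \cup \{0\}$ if $0 \in \Cinf$, and $\cC_0 = \cC$ otherwise.

\begin{prop}
\label{p:norm}
There is a deterministic norm $\alpha$ on $\R^d$ such that, almost surely,
$$
\max_{x,y \in \cC_0 \cap B_n} |a(x,y) - \alpha(y-x)| = o(n).
$$
\end{prop}

\begin{proof}
Let $L = 3\rho(M + \log(2d))$. By \eqref{triangle}, \eqref{onestep} and Lemma~\ref{l:lip},
\begin{equation}
\label{linear}
a(x,y) \le L\big(|x-y| + R(x) + R(y)\big) \qquad (x,y \in \cC).
\end{equation}
With \eqref{triangle} and \eqref{bc}, this gives almost surely, uniformly over $x,y,x',y' \in \cC \cap B_n$,
\begin{equation}
\label{lip}
|a(x,y) - a(x',y')| \le L|x-x'| + L|y-y'| + o(n).
\end{equation}

\noindent \emph{Step 1: rational directions.} In the first two steps we work under $\overline{\P} = \P[\, \cdot \mid 0 \in \cC]$. Fix $x \in \Z^d \setminus \{0\}$, take $(k_j)$ as in \eqref{visits}, and set $k_0 = 0$. The translation by $k_1 x$ is the map induced on $\{0 \in \cC\}$ by the translation by $x$. It therefore preserves $\overline{\P}$ and is ergodic, and $k_1$ has mean $1/\theta$ by Kac's lemma. The array $(a(k_i x,k_j x))_{i<j}$ is stationary and subadditive. It is integrable by \eqref{linear}, as $R(k_1 x)$ has the law of $R(0)$. By Kingman's theorem and \eqref{visits}, $a(0,k_j x)/k_j$ converges almost surely to a constant $\alpha(x)$.

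Passing to a subsequence shows that $\alpha(mx) = m\alpha(x)$ for integers $m \ge 1$. We can thus extend $\alpha$ to $\Q^d$ by homogeneity, with $\alpha(0) = 0$. Since $k_{j+1}/k_j \to 1$, almost surely, for each $x \in \Q^d$ there are sites $(x_t)_{t > 0}$ of $\cC$ such that
\begin{equation}
\label{radial}
x_t/t \to x \quad \text{and} \quad a(0,x_t)/t \to \alpha(x).
\end{equation}

\noindent \emph{Step 2: all directions.} By \eqref{lip} and \eqref{radial}, $\alpha$ is $L$-Lipschitz on $\Q^d$. It extends to an $L$-Lipschitz, positively homogeneous function on $\R^d$. Suppose that $y_n \in \cC$, $t_n = |y_n| \to +\infty$ and $y_n/t_n \to v$. Comparing $y_n$ with $x_{t_n}$ through \eqref{lip}, we get
$$
\limsup_{n \to +\infty} |a(0,y_n)/t_n - \alpha(x)| \le L|x-v| \qquad (x \in \Q^d),
$$
so $a(0,y_n)/t_n \to \alpha(v)$. By compactness of the unit sphere, $\overline{\P}$-almost surely, $a(0,y) = \alpha(y) + o(|y|)$ as $y$ tends to infinity in $\cC$.

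\smallskip

\noindent \emph{Step 3: all starting points.} Fix $\eps > 0$. By step 2, for $m$ large enough, the set
$$
G = \big\{z \in \cC : |a(z,y) - \alpha(y-z)| \le \eps|y-z| + m \text{ for all } y \in \cC\big\}
$$
contains $0$ with positive probability. By \eqref{dense}, $\P$-almost surely, every $x \in \cC \cap B_n$ is within distance $o(n)$ of a point of $G$. Replacing $x$ by this point and using \eqref{lip}, we obtain $|a(x,y) - \alpha(y-x)| \le 2\eps n + o(n)$, uniformly over $x,y \in \cC \cap B_n$. This proves the required estimate on $\cC$. If $0 \in \Cinf$, fix any $z \in \cC$. Both $a(0,z)$ and $a(z,0)$ are finite, so replacing $0$ by $z$ changes costs by a bounded amount, and the estimate extends to $\cC_0$.

\smallskip

\noindent \emph{Step 4: $\alpha$ is a norm.} Applying \eqref{triangle} to sites of $\cC$ within distance $o(n)$ of $0$, $nv$ and $n(v+v')$ gives $\alpha(v+v') \le \alpha(v) + \alpha(v')$. The symmetry of the lattice gives $\alpha(-v) = \alpha(v)$. Define $c > 0$ by $e^{-2c} = \E[e^{-V(0)}]$. The walk visits at least $|y|$ distinct sites before it hits $y$, so $\E[e^{-a(0,y)}] \le e^{-2c|y|}$ and $\P[a(0,y) \le c|y|] \le e^{-c|y|}$. By the Borel--Cantelli lemma, $\alpha(v) \ge c|v|$.
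\end{proof}

\section{Leaving the healthy cluster}
\label{s:off}

We now estimate $a(0,y)$ for an arbitrary site $y$. The lower bound holds with no exception and no moment condition.

\begin{prop}
\label{p:lower}
Almost surely,
$$
\liminf_{t \to +\infty} \frac1t \, a(0,\{\alpha \ge t\}) \ge 1.
$$
In particular, $a(0,y) \ge \alpha(y) - o(|y|)$ as $y$ tends to infinity in $\Z^d$.
\end{prop}

\begin{proof}
For $y \neq 0$, define $b(y) \ge a(0,y)$ by
$$
e^{-b(y)} = \EE_0\big[ W_{H_y} \, ; \ \alpha(S_k) < \alpha(y) \text{ for all } k < H_y \big].
$$
It depends only on the potential in $\{\alpha < \alpha(y)\}$. Fix $\eps \in (0,1/2)$, and list the non-zero sites as $y_1,y_2,\ldots$ in non-decreasing order of $\alpha$. Let $E_i$ be the event that $b(y_i) \le (1-\eps)\alpha(y_i)$. Let $F_i$ be the event that $y_i$ belongs to an infinite connected set of healthy sites of $\{\alpha \ge \alpha(y_i)\}$.

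By convexity, this last region contains a closed half-space containing $y_i$, so $\P[F_i] \ge \kappa$ by Lemma~\ref{l:half}. Moreover, $F_i$ is independent of $(E_1,\ldots,E_i)$. Decomposing according to the first $i \ge m$ for which $E_i$ occurs, we obtain
\begin{equation}
\label{fc}
\P\Big[ \bigcup_{i \ge m} (E_i \cap F_i) \Big] \ge \sum_{i \ge m} \P\Big[ E_i \setminus \bigcup_{m \le j < i} E_j \Big] \, \P[F_i] \ge \kappa \, \P\Big[ \bigcup_{i \ge m} E_i \Big].
\end{equation}
On $E_i \cap F_i$, we have $y_i \in \cC$ and $a(0,y_i) \le (1-\eps)\alpha(y_i)$, and in particular $0 \in \Cinf$. By Proposition~\ref{p:norm}, this happens almost surely for finitely many $i$ only. The left side of \eqref{fc} thus tends to $0$ as $m \to +\infty$, and so, almost surely, only finitely many $E_i$ occur.

If the walk first enters $\{\alpha \ge t\}$ at $y$, then $\alpha(S_k) < \alpha(y)$ at all earlier times. Hence, for $t$ large,
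$$
e^{-a(0,\{\alpha \ge t\})} \le \sum_{\alpha(y) \ge t} e^{-b(y)} \le \sum_{\alpha(y) \ge t} e^{-(1-\eps)\alpha(y)} \le e^{-(1-2\eps)t} \sum_{y \in \Z^d} e^{-\eps \alpha(y)}.
$$
The last sum is finite, which proves the first claim. The second follows because $a(0,y) \ge a(0,\{\alpha \ge \alpha(y)\})$.
\end{proof}

The upper bound involves the price of access to $y$ from the cluster,
$$
u(y) = \inf_{z \in \cC} \big( |z-y| + a(z,y) \big).
$$
The field $u$ is translation-covariant and vanishes on $\cC$. If the potential is finite, then $u$ is finite and $\Cinf = \Z^d$.

\begin{prop}
\label{p:upper}
Almost surely on the event $0 \in \Cinf$, for every $\eps \in (0,1)$ there is a finite random $C_\eps$ such that
$$
a(0,y) \le (1+\eps)\alpha(y) + 2L \, u(y) + C_\eps \quad \text{for all } y \in \Z^d.
$$
\end{prop}

\begin{proof}
Proposition~\ref{p:norm} provides $C_\eps$ such that, for all $z \in \cC$ and $y \in \Z^d$,
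$$
a(0,z) \le (1+\eps)\alpha(z) + C_\eps \le (1+\eps)\alpha(y) + 2L|z-y| + C_\eps.
$$
Add $a(z,y)$, use \eqref{triangle} and $2L \ge 1$, and take the infimum over $z$.
\end{proof}

\begin{prop}
\label{p:moment}
If $r \ge 1$ and $\E[Z(0)^r] < +\infty$, then $V(0)$ is almost surely finite and $\E[u(0)^r] < +\infty$.
\end{prop}

\begin{proof}
The identity $\P[Z(0) > s] = \P[V(0) > s]^{2d}$ gives the first claim, so that $q \le q_d$. We may assume $q > 0$, since otherwise $u = 0$. Let
$$
T = \max_{e \sim 0} T_e, \qquad Y = \min_{e \sim 0} \, \max_{1 \le k \le T} V(ke).
$$
Choose $e$ achieving the minimum, and go straight from $T_e e \in \cC$ to $0$. By \eqref{triangle} and \eqref{onestep},
$$
u(0) \le T \, (1 + \log(2d) + Y).
$$
Let $\cF$ be the $\sigma$-field generated by the set of healthy sites. Given $\cF$, the number $T$ is known, the potentials are still independent, and $\P[V(z) > s \mid \cF] \le \P[V(0) > s]/q$ for $s \ge M$. The $2d$ half-axes being disjoint,
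$$
\P[Y > s \mid \cF] \le \big( T \, \P[V(0) > s]/q \big)^{2d} = (T/q)^{2d} \, \P[Z(0) > s] \qquad (s \ge M).
$$
Integrating in $s$ gives $\E[Y^r \mid \cF] \le M^r + (T/q)^{2d} \, \E[Z(0)^r]$. All moments of $T$ are finite by Lemma~\ref{l:axis}, and the result follows.
\end{proof}

\section{Point-to-point exponent}
\label{s:point}

\begin{proof}[Proof of Theorem~\ref{t:point}]
Each of the three conditions implies that the potential is finite. In that case, Propositions~\ref{p:lower} and~\ref{p:upper} give, almost surely,
$$
\alpha(x) - o(1) \le \frac{a(0,nx)}{n} \le \alpha(x) + 2L \, \frac{u(nx)}{n} + o(1).
$$
The variables $u(nx)$ are finite and identically distributed, which yields convergence in probability. By \eqref{visits}, infinitely many of them vanish, which identifies the lower limit. If $\E[Z(0)] < +\infty$, then $u(nx)/n \to 0$ almost surely by Proposition~\ref{p:moment} and \eqref{bc}. Finally, $a(0,nx)$ is at most a sum of $n|x|$ copies of $V(0) + \log(2d)$. If $\E[V(0)] < +\infty$, the sequence $a(0,nx)/n$ is therefore uniformly integrable, and converges in $L^1$.

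The conditions in (1) and (3) are necessary because $a(0,nx) \ge V(0)$. If $\E[Z(0)] = +\infty$, the Borel--Cantelli lemma, applied to the independent variables $Z(3nx)$, gives $\limsup Z(3nx)/n = +\infty$ almost surely. By \eqref{onestep}, this rules out almost sure convergence.
\end{proof}

\section{Shape theorems}
\label{s:shape}

\begin{proof}[Proof of Theorem~\ref{t:shape}]
Fix $\eps \in (0,1/2)$. By Proposition~\ref{p:lower}, $a(0,\{\alpha \ge (1+\eps)t\}) > t$ for large $t$, which proves \eqref{outer}. The sets $A_t^\circ$ and $A_t^{\e_t}$ lie within distance $o(t)$ of $A_t$, so they satisfy \eqref{outer} as well. It remains to see how much of $(1-2\eps)tK$ they cover. By Proposition~\ref{p:upper}, almost surely on the event $0 \in \Cinf$, for large $t$,
\begin{equation}
\label{inner}
\Big\{ y \in \Z^d \cap (1-\eps)tK \ : \ u(y) \le \frac{\eps^2 t}{4L} \Big\} \subset A_t.
\end{equation}
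For $v \in \R^d$, let $\lfloor v \rfloor$ be the site such that $v \in \lfloor v \rfloor + [0,1)^d$.

\smallskip

\noindent \emph{Part (1).} If $\E[Z(0)^d] < +\infty$, the maximum of $u$ over $\Z^d \cap tK$ is $o(t)$, by Proposition~\ref{p:moment} and \eqref{bc}. Then \eqref{inner} gives $(1-2\eps)tK \subset A_t^\circ$ for large $t$. If $\E[Z(0)^d] = +\infty$, the events $\{Z(y) > 2\alpha(y)\}$, $y \in 3\Z^d$, are independent and their probabilities have an infinite sum. By \eqref{onestep}, almost surely, $a(0,y) > 2\alpha(y)$ for infinitely many $y$. For each of them, the inclusion $\frac12 K \subset t^{-1} A_t^\circ$ fails at $t = 2\alpha(y)$.

\smallskip

\noindent \emph{Part (2).} Suppose that the potential is finite. Fix $r > 0$ and a box $Q \supseteq K$, and let $G = \{y : u(y) > r\}$. By \eqref{inner}, for large $t$, every $v \in (1-2\eps)tK$ with $\lfloor v \rfloor \notin G$ belongs to $A_t^\circ$. By \eqref{density},
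\begin{equation}
\label{missing}
\limsup_{t \to +\infty} \, \Leb\big( (1-2\eps)K \setminus t^{-1} A_t^\circ \big) \le \P[0 \in G] \Leb(Q).
\end{equation}
We conclude by letting $r \to +\infty$ and then $\eps \to 0$. Finiteness is necessary because $A_t = \{0\}$ when $V(0) = +\infty$.

\smallskip

\noindent \emph{Part (3).} Take instead $G = \{y : \dist(y,\cC) > r\}$. A point $v \in (1-2\eps)tK$ with $\lfloor v \rfloor \notin G$ is within distance $r+d$ of a site $z \in \cC$, and $u(z) = 0$. For large $t$, \eqref{inner} gives $z \in A_t$, and thus $v \in A_t^{\e_t}$. Hence \eqref{missing} holds for $A_t^{\e_t}$ on the event $0 \in \Cinf$, and we conclude in the same way.
\end{proof}

\section{Point-to-hyperplane exponent}
\label{s:plane}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
The half-space $\Pi_t = \{y : x \cdot y \ge t\}$ is contained in $\{\alpha \ge t/\alpha^*(x)\}$, so Proposition~\ref{p:lower} gives $\liminf a(0,\Pi_t)/t \ge 1/\alpha^*(x)$. Conversely, let $v$ satisfy $x \cdot v > 1$. By \eqref{dense}, there are $y_t \in \cC$ with $y_t/t \to v$, and $y_t \in \Pi_t$ for large $t$. On the event $0 \in \Cinf$, Proposition~\ref{p:norm} gives
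$$
a(0,\Pi_t) \le a(0,y_t) = t\alpha(v) + o(t).
$$
The infimum of $\alpha(v)$ over such $v$ is $1/\alpha^*(x)$.
\end{proof}

\section{Large deviations: the lower bound}
\label{s:ldlow}

We now assume that $0$ is in the support of the law of $V(0)$. As a supremum of continuous convex functions, $I$ is convex and lower semi-continuous. Its level sets are compact since $I \ge \alpha$. Set
$$
\mu_n(\Gamma) = \EE_0[W_n \, ; \ S_n \in n\Gamma], \qquad \text{so that} \qquad \PP_{n,V}[S_n \in n\Gamma] = \mu_n(\Gamma)/\mu_n(\R^d).
$$
It is enough to prove \eqref{ldclosed} and \eqref{ldopen} for $\mu_n$. Indeed, $\mu_n(\R^d) \le 1$ and $I(0) = 0$, so the case $O = \R^d$ then shows that $\log \mu_n(\R^d) = o(n)$.

For the potential $\lambda + V$ we use the threshold $\lambda + M$, so that $\cC$ does not depend on $\lambda$. The function $\lambda \mapsto a_\lambda(y,z)$ is non-decreasing, and concave by H\"older's inequality. By Proposition~\ref{p:norm}, the same is true of $\lambda \mapsto \alpha_\lambda(x)$. By monotonicity, the supremum defining $I$ can be restricted to rational $\lambda$.

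For an integer $r \ge 1$, consider the set of \emph{clearings}
$$
G_r = \{z \in \cC : V \le 1/r \text{ on } z + B_r\}.
$$
Harris' inequality gives $\P[0 \in G_r] > 0$. Until the end of the paper, we fix a potential for which $0 \in \Cinf$, Propositions~\ref{p:norm} and~\ref{p:lower} hold for $\lambda + V$ for all rational $\lambda \ge 0$, and \eqref{dense} holds for $\cC$ and for every $G_r$. This discards only a null subset of $\{0 \in \Cinf\}$.

\begin{proof}[Proof of \eqref{ldclosed}]
We may assume that $\liminf -n^{-1} \log \mu_n(F)$ is finite, and work along a subsequence achieving it. Choose $y_n \in nF \cap B_n$ maximizing $\EE_0[W_n \, ; \, S_n = y_n]$. Along a further subsequence, $y_n/n$ tends to some $x \in F$. Since $S_n = y_n$ implies $H_{y_n} \le n$, for rational $\lambda \ge 0$ we have
$$
\mu_n(F) \le \# B_n \, \exp\big(\lambda n - a_\lambda(0,y_n)\big) \le \exp\big( -n(\alpha_\lambda(x) - \lambda) + o(n) \big),
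$$
by Proposition~\ref{p:lower}. The lower limit is thus at least $I(x) \ge \inf_F I$.
\end{proof}

\section{Large deviations: the upper bound}
\label{s:ldup}

To prove \eqref{ldopen}, we bring the walk to a clearing in $nO$ by time $n$, and let it wait there. This leads us to the cost with deadline $m$,
$$
a(y,z;m) = -\log \EE_y[W_{H_z} \, ; \ H_z \le m].
$$
As for \eqref{triangle}, the strong Markov property gives
\begin{equation}
\label{triangletime}
a(y,z;m+m') \le a(y,y';m) + a(y',z;m').
\end{equation}
Fix $x \in \R^d$ with $I(x) < +\infty$. We call \emph{journey} a sequence $(t_n,y_n,z_n)$ such that
$$
t_n \to +\infty, \qquad y_n,z_n \in \cC_0, \qquad \sup_n |y_n|/t_n < +\infty, \qquad (z_n - y_n)/t_n \to x.
$$
For $s > 0$, let
$$
J(s) = \sup_{\text{journeys}} \ \limsup_{n \to +\infty} \frac{a(y_n,z_n;st_n)}{t_n} \in [0,+\infty].
$$

\begin{prop}
\label{p:deadline}
For every $s > 1$, one has $J(s) \le I(x)$.
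\end{prop}

\begin{proof}
\emph{Step 1.} The function $J$ is clearly non-increasing. It is also convex. Indeed, given a journey and $\beta \in (0,1)$, \eqref{dense} provides $y'_n \in \cC$ with $y'_n = y_n + \beta t_n x + o(t_n)$. Both $(\beta t_n,y_n,y'_n)$ and $((1-\beta)t_n,y'_n,z_n)$ are journeys, so \eqref{triangletime} yields
$$
J(\beta s + (1-\beta)s') \le \beta J(s) + (1-\beta) J(s').
$$

\noindent \emph{Step 2.} Let $f(\lambda) = \alpha_\lambda(x)$. We claim that if $f$ is differentiable at $\lambda > 0$, then
\begin{equation}
\label{tilt}
J(s') \le f(\lambda) - \lambda f'(\lambda) \quad \text{for all } s' > f'(\lambda).
\end{equation}
Fix a journey and write $H = H_{z_n}$. By Proposition~\ref{p:norm}, $a_\xi(y_n,z_n)/t_n \to f(\xi)$ for rational $\xi > 0$. This extends to all $\xi > 0$, since $a_\xi$ is monotone in $\xi$ and the concave function $f$ is continuous on $(0,+\infty)$. Let $\QQ_n$ be the probability measure with density $e^{a_\lambda(y_n,z_n)} e^{-\lambda H} W_H$ with respect to $\PP_{y_n}$. For $|h| < \lambda$,
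$$
\frac{1}{t_n} \log \int e^{hH} \, \mathrm{d}\QQ_n \xrightarrow[n \to +\infty]{} f(\lambda) - f(\lambda - h),
$$
and this limit is $h f'(\lambda) + o(h)$ as $h \to 0$. The exponential Chebyshev inequality, with small $h$ of either sign, shows that $H/t_n \to f'(\lambda)$ in $\QQ_n$-probability. Therefore
$$
e^{-a(y_n,z_n;s't_n)} = e^{-a_\lambda(y_n,z_n)} \int_{\{H \le s't_n\}} e^{\lambda H} \, \mathrm{d}\QQ_n \ge e^{-t_n (f(\lambda) - \lambda f'(\lambda)) + o(t_n)},
$$
which proves \eqref{tilt}.

\smallskip

\noindent \emph{Step 3.} In this step, $\lambda$ ranges over the points of differentiability of $f$, which are dense in $(0,+\infty)$. Let $s > 1$. By concavity and the definition of $I$,
$$
0 \le \lambda f'(\lambda) \le f(\lambda) \le I(x) + \lambda.
$$
Hence $f'(\lambda) < s$ for large $\lambda$, and \eqref{tilt} shows that $J$ is finite near $s$. By step 1, $J$ has a supporting line at $s$, of slope $-\nu \le 0$:
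$$
J(s) + \nu s \le J(s') + \nu s' \quad \text{for all } s' > 0.
$$
Take $\lambda > \nu$, apply \eqref{tilt}, and let $s'$ decrease to $f'(\lambda)$. This gives
$$
J(s) + \nu s \le f(\lambda) - (\lambda - \nu) f'(\lambda) \le I(x) + \lambda.
$$
Letting $\lambda$ decrease to $\nu$, we arrive at $J(s) \le I(x) - \nu(s-1) \le I(x)$.
\end{proof}

\begin{proof}[Proof of \eqref{ldopen}]
Let $x \in O$ with $I(x) < +\infty$, and let $s > 1$ be such that $x/s \in O$. Given $r \ge 1$, use \eqref{dense} to choose $z_n \in G_r$ with $z_n/n \to x/s$. Then $z_n + B_r \subset nO$ for large $n$. Since $(n/s,0,z_n)$ is a journey, Proposition~\ref{p:deadline} gives
$$
\limsup_{n \to +\infty} \frac1n \, a(0,z_n;n) \le \frac{J(s)}{s} \le I(x).
$$
A walk that returns to its starting point every $2r$ steps stays within distance $r$ of it, and the Cauchy--Schwarz inequality gives
$$
\PP_0[S_{2r} = 0] = \sum_{y \in B_r} \PP_0[S_r = y]^2 \ge \frac{1}{\# B_r}.
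$$
We ask the walk to hit $z_n$ by time $n$, and then to make $\lceil n/(2r) \rceil$ such returns. By the strong Markov property, for large $n$,
$$
\mu_n(O) \ge e^{-a(0,z_n;n)} \, e^{-n/r} \, (\# B_r)^{-\lceil n/(2r) \rceil}.
$$
It follows that
$$
\limsup_{n \to +\infty} -\frac1n \log \mu_n(O) \le I(x) + \frac1r + \frac{\log \# B_r}{2r}.
$$
Letting $r \to +\infty$ and minimizing over $x$ completes the proof of Theorem~\ref{t:ldp}.
\end{proof}

\end{document}
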